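\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\ZF}{{\rm ZF}}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\DC}{{\rm DC}}
\newcommand{\proj}{{\rm proj}}
\newcommand{\rest}{\mathbin{\upharpoonright}}

\begin{document}

\title[Hechler reals and non-measurable sets]{A non-measurable set for forcing notions adding a Hechler real}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golshani, Horowitz and Shelah proved that if a Suslin ccc forcing notion $\mathbb Q$ adds a Hechler real, then ``$\ZF+\DC_{\omega_1}+$all sets of reals are $I_{\mathbb Q,\aleph_0}$-measurable'' yields an inner model with a measurable cardinal. We give a short and elementary proof of a stronger statement: this theory is inconsistent. In fact, in $\ZF+\DC$, a non-measurable set can be defined directly from an $\omega_1$-sequence of distinct reals.
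\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the following instance of a classification problem from \cite{GHS}.

\begin{problem}
For which definable ccc forcing notions is $\DC_{\omega_1}$ compatible with the measurability of all sets of reals, with respect to the ideal of the forcing?
\end{problem}

Let $\mathbb Q$ be a forcing notion, given with a name $\dot\eta$ for its generic real. The ideal in question is
\[
I_{\mathbb Q,\aleph_0}=\{Y\subseteq\omega^\omega : Y\subseteq N\text{ for some Borel set $N$ with }\Vdash_{\mathbb Q}\dot\eta\notin N\},
\]
and a set is \emph{$I_{\mathbb Q,\aleph_0}$-measurable} if its symmetric difference with some Borel set lies in this ideal. As in \cite[proof of Lemma 2.10]{GHS}, to say that $\mathbb Q$ \emph{adds a Hechler real} is to say that for some Borel function $\varphi:\omega^\omega\to\omega^\omega$, the real $\varphi(\dot\eta)$ is forced to be Hechler generic over $V$. For our purposes it is enough that one condition forces this. Remark \ref{trees} relates these definitions to the ones in terms of trees.

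For random and for Cohen forcing, Solovay \cite{So} obtained from an inaccessible cardinal a model of $\ZF+\DC$ in which every set is measurable. Shelah \cite{Sh} showed that an $\omega_1$-sequence of distinct reals, and hence $\DC_{\omega_1}$, rules this out for random forcing. The problem for Cohen forcing was raised by Woodin. For forcing notions adding a Hechler real, Golshani, Horowitz and Shelah proved the following.

\begin{theorem}[{\cite[Theorems 1.5 and 3.11]{GHS}}] $(\ZF+\DC_{\omega_1})$
\label{old}
If a Suslin ccc forcing notion $\mathbb Q$ adds a Hechler real and all sets of reals are $I_{\mathbb Q,\aleph_0}$-measurable, then some inner model of $\ZFC$ has a measurable cardinal.
\end{theorem}

Their proof builds $\aleph_1$ small sets from well-founded trees, and shows that the union is positive by a rank analysis going back to Gitik and Shelah \cite{GS}. It then passes to $\mathbb Q$ through a quotient forcing, extracts a saturated ideal in an inner model, and applies a theorem of Kunen \cite{Ku}. We replace all of these steps by a direct construction.

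\begin{theorem} $(\ZF+\DC)$
\label{main}
Suppose there is an $\omega_1$-sequence of distinct reals. If a forcing notion $\mathbb Q$ adds a Hechler real, then some set of reals is not $I_{\mathbb Q,\aleph_0}$-measurable.
\end{theorem}

In particular the hypotheses of Theorem \ref{old} are contradictory. This proves that theorem, and it answers the closing question of \cite{GHS}, which asks for their consistency strength. Theorem \ref{main} does not require $\mathbb Q$ to be Suslin or ccc. The other results of \cite{GHS}, such as the theorem that the forcing notions $\mathbb Q^1_{\mathbf n}$ of \cite{HS} add Hechler reals, are neither used nor reproved here.

Several of our ideas come from earlier work. The closest result is due to {\L}ab\k{e}dzki and Repick\'y \cite[Theorem 6.2]{LR} (see also \cite[Theorem 5.9]{BL}): as $A$ ranges over an almost disjoint family, a Hechler-small set contains only countably many of the sets $\{x:{\rm ran}(x)\cap A=\emptyset\}$. Brendle and L\"owe \cite{BL} used it to show that if all $\mathbf\Sigma^1_2$ sets are Hechler measurable, then $\aleph_1^{L[a]}<\aleph_1$ for every real $a$. They also split the reals by the parity of an ordinal, in their treatment of Laver forcing \cite[Theorem 4.1]{BL}. Lemma \ref{avoid} is an analogue of the Main Lemma of Friedman and Hathaway \cite{FH} for tree Hechler forcing, and the alternation of two kinds of extension in Lemma \ref{generic} is their method of generic coding. Lemma \ref{analytic} uses the standard forcing argument for the regularity of analytic sets, in the style of \cite{So}.

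Two observations make the proof short. First, the rank analysis of dense sets, which originates in \cite{BD} and is used in \cite{FH} and \cite{GHS}, can be replaced by the classical argument that a perfect set does not have strong measure zero. Second, sets like those of {\L}ab\k{e}dzki and Repick\'y can be made pairwise disjoint while every large analytic set still meets all but countably many of them. The union of every second one then behaves like a Bernstein set.

We work in $\ZF+\DC$ throughout, so Borel sets have codes and countable unions of countable sets are countable. Following \cite{GHS}, $p\le q$ means that $q$ is the stronger condition. We write $|s|$ for the length of a sequence and $\unlhd$ for the initial segment relation. Beyond the forcing theorem, we use only the following textbook facts (see \cite{Je}): the image of a Borel set under a Borel function is the projection of a tree on $\omega\times\omega$; ill-foundedness of a tree on $\omega$ is absolute between transitive models of $\ZF$; and $\mathbf\Pi^1_2$ statements are preserved in generic extensions.

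\section{Meeting dense subsets of Hechler forcing while avoiding a set}

In this section we define pairwise disjoint sets $X_\alpha$, for $\alpha<\omega_1$, and show that almost all of them contain reals which are generic for a given countable family of dense sets.

\begin{definition}
Hechler forcing $\mathbb D$ consists of the pairs $(s,g)\in\omega^{<\omega}\times\omega^\omega$, and $s$ is called the \emph{trunk} of $(s,g)$. We let $(s,g)\le(t,h)$ if $s\unlhd t$, $g\le h$ pointwise, and $g(i)\le t(i)$ for $|s|\le i<|t|$. A \emph{Hechler real} over $V$ is the union of the trunks in a $\mathbb D$-generic filter over $V$.
\end{definition}

\begin{notation}
List $2^{<\omega}$ without repetitions as $\langle\sigma_k:k<\omega\rangle$, and for $r\in2^\omega$ put
\[
A_r=\{k<\omega:\sigma_k\unlhd r\}.
\]
These sets are infinite, and any two of them have finite intersection. Write $(s,g)\le_r(t,h)$ if $(s,g)\le(t,h)$ and $t(i)\notin A_r$ for $|s|\le i<|t|$.
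\end{notation}

\begin{lemma}
\label{avoid}
Let $E\subseteq\mathbb D$ be dense above $p$. Then for all but countably many $r\in2^\omega$ there is $q\in E$ with $p\le_r q$.
\end{lemma}

\begin{proof}
Let $p=(s,g)$ and $m=|s|$. Suppose that the set $Z$ of those $r$ for which there is no such $q$ is uncountable. Call $\tau\in2^{<\omega}$ \emph{large} if uncountably many members of $Z$ extend it. Only countably many members of $Z$ have an initial segment which is not large. Hence every large sequence extends to two distinct reals all of whose initial segments are large. As each level of $2^{<\omega}$ is finite, we can therefore choose $0=\ell_m<\ell_{m+1}<\cdots$ so that every large sequence of length $\ell_i$ has at least two large extensions of length $\ell_{i+1}$.

Choose $h\ge g$ so that $|\sigma_k|\ge\ell_{i+1}$ whenever $i\ge m$ and $k\ge h(i)$. Take $q\in E$ extending $(s,h)$, and let $t$ be its trunk. Start with the empty sequence $\tau_m$, which is large. For $m\le i<|t|$, choose a large extension $\tau_{i+1}$ of $\tau_i$, of length $\ell_{i+1}$, such that
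\[
\tau_{i+1}\ne\sigma_{t(i)}\rest\ell_{i+1}.
\]
Let $r\in Z$ extend $\tau_{|t|}$. Then $t(i)\notin A_r$ for $m\le i<|t|$. So $p\le_r q$, contradicting $r\in Z$.
\end{proof}

From now on, fix a sequence $\langle r_\alpha:\alpha<\omega_1\rangle$ of distinct members of $2^\omega$.

\begin{definition}
Say that $x\in\omega^\omega$ \emph{hits} $A\subseteq\omega$ if $x(i)\in A$ for infinitely many $i$. Let $X_\alpha$ be the set of all $x$ such that $\alpha$ is the least ordinal for which $x$ does not hit $A_{r_\alpha}$. The sets $X_\alpha$ are pairwise disjoint. Put
\[
X=\bigcup\{X_\alpha:\alpha<\omega_1\text{ is even}\}.
\]
\end{definition}

\begin{lemma}
\label{generic}
Let $E_n\subseteq\mathbb D$, for $n<\omega$, be open and dense above $p$. Then for all but countably many $\alpha<\omega_1$ there are conditions $p=p_0\le p_1\le\cdots$, with $p_{n+1}\in E_n$, such that the union of their trunks belongs to $X_\alpha$.
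\end{lemma}

\begin{proof}
Whenever $t$ is the trunk of a member of $E_n$, choose $h_{n,t}$ with $(t,h_{n,t})\in E_n$. Let $F$ be a countable subset of $\omega^\omega$ which contains these functions and the second coordinate of $p$, and is closed under pointwise maxima of pairs. The set $P=\{(s,g)\ge p:g\in F\}$ is countable. For all but countably many $\alpha$ we have:
\begin{itemize}
\item[$(*)$] for every $q\in P$ and $n<\omega$ there is $q'\in E_n\cap P$ with $q\le_{r_\alpha}q'$.
\end{itemize}
Indeed, there are only countably many pairs $(q,n)$. For each of them, with $q=(s,g)$ say, Lemma \ref{avoid} gives $(t,h)\in E_n$ with $q\le_{r_\alpha}(t,h)$, except for countably many $\alpha$. Since $E_n$ is open, $q'=(t,\max(g,h_{n,t}))$ is as required.

Fix $\alpha>0$ satisfying $(*)$, and let $\langle\beta_n:n<\omega\rangle$ list the ordinals below $\alpha$, each infinitely often. Given $p_n=(s,g)\in P$, pick
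\[
k\in A_{r_{\beta_n}}\setminus A_{r_\alpha}\quad\text{with}\quad k\ge g(|s|).
\]
Then $(s^\frown\langle k\rangle,g)$ is an extension of $p_n$ in $P$. By $(*)$, choose $p_{n+1}\in E_n\cap P$ with $(s^\frown\langle k\rangle,g)\le_{r_\alpha}p_{n+1}$.

The union $x$ of the trunks hits $A_{r_\beta}$ for every $\beta<\alpha$, and beyond the trunk of $p$ it takes no value in $A_{r_\alpha}$. Thus $x\in X_\alpha$.
\end{proof}

\section{A non-measurable set from an $\omega_1$-sequence of reals}

In this section we show that neither $X$ nor its complement contains a large analytic set, and deduce the theorems. For a tree $T$ on $\omega\times\omega$, let $\proj(T)$ be the set of all $x$ such that $(x,z)$ is a branch of $T$ for some $z$.

\begin{lemma}
\label{analytic}
Let $T$ be a tree on $\omega\times\omega$. Suppose that in some generic extension $\proj(T)$ contains a Hechler real over $V$. Then, in $V$, the set $\proj(T)$ meets both $X$ and $\omega^\omega\setminus X$.
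\end{lemma}

\begin{proof}
Let $d$ be such a real, given by the $\mathbb D$-generic filter $H$. By absoluteness of ill-foundedness, $d\in\proj(T)$ holds already in $V[H]$. So there are $p\in\mathbb D$ and a $\mathbb D$-name $\dot z$ such that $p$ forces $(\dot d,\dot z)$ to be a branch of $T$, where $\dot d$ names the Hechler real.

Work in $V$. Let $E_n$ be the set of extensions of $p$ which have a trunk of length at least $n$ and decide $\dot z\rest n$. It is open and dense above $p$. Suppose that $p=p_0\le p_1\le\cdots$ with $p_{n+1}\in E_n$. Let $x$ be the union of the trunks, and let $u_n$ be the value that $p_{n+1}$ forces for $\dot z\rest n$. Then $u_n\unlhd u_{n+1}$ and $(x\rest n,u_n)\in T$ for all $n$, so $x\in\proj(T)$.

By Lemma \ref{generic}, $\proj(T)$ therefore meets $X_\alpha$ for all but countably many $\alpha$, and in particular for an even and for an odd $\alpha$.
\end{proof}

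\begin{proof}[Proof of Theorem \ref{main}]
Let $\varphi$ be a Borel function such that some condition of $\mathbb Q$ forces $\varphi(\dot\eta)$ to be a Hechler real over $V$. We claim that $\varphi^{-1}[X]$ is not $I_{\mathbb Q,\aleph_0}$-measurable. Otherwise there are Borel sets $B$ and $N$ with
\[
\varphi^{-1}[X]\mathbin{\triangle}B\subseteq N\quad\text{and}\quad\Vdash_{\mathbb Q}\dot\eta\notin N.
\]
Put $C_0=B\setminus N$ and $C_1=\omega^\omega\setminus(B\cup N)$, and choose trees $T_0,T_1$ with $\proj(T_j)=\varphi[C_j]$. Then
\[
\proj(T_0)\subseteq X\quad\text{and}\quad\proj(T_1)\subseteq\omega^\omega\setminus X.
\]
Let $G\subseteq\mathbb Q$ be generic and contain the condition above. As $\dot\eta[G]\notin N$, we have $\dot\eta[G]\in C_j$ for some $j<2$. The inclusion $\varphi[C_j]\subseteq\proj(T_j)$ is a $\mathbf\Pi^1_2$ statement, so it holds in $V[G]$. There $\proj(T_j)$ contains the Hechler real $\varphi(\dot\eta[G])$. By Lemma \ref{analytic}, in $V$ the set $\proj(T_j)$ meets both $X$ and its complement, a contradiction.
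\end{proof}

\begin{corollary}
\label{cor}
The theory ``$\ZF+\DC_{\omega_1}+\mathbb Q$ adds a Hechler real$\,+\,$all sets of reals are $I_{\mathbb Q,\aleph_0}$-measurable'' is inconsistent. In particular, Theorem \ref{old} holds.
\end{corollary}

\begin{proof}
$\DC_{\omega_1}$ implies $\DC$. Since no countable sequence exhausts $2^\omega$, it also gives an $\omega_1$-sequence of distinct reals. Now apply Theorem \ref{main}.
\end{proof}

\begin{remark}
\label{trees}
Suppose that the conditions of $\mathbb Q$ are subtrees of $\omega^{<\omega}$, and that $\dot\eta$ is the generic real, so that the generic filter is $\{q:\dot\eta\in\lim(q)\}$. For such forcing notions, the introduction of \cite{GHS} describes $I_{\mathbb Q,\aleph_0}$ as the $\sigma$-ideal generated by the sets $Y$ for which $\{q:\lim(q)\cap Y=\emptyset\}$ is dense. Corollary \ref{cor} covers this description too, when $\mathbb Q$ is ccc. By $\DC_{\omega_1}$, every dense set contains a countable maximal antichain, and this has two consequences.
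\begin{enumerate}
\item Given a generator $Y$, take such an antichain $W$ of conditions $q$ with $\lim(q)\cap Y=\emptyset$. The Borel set $\omega^\omega\setminus\bigcup_{q\in W}\lim(q)$ contains $Y$ and is forced to omit $\dot\eta$. So this ideal is contained in the one we used, and $\varphi^{-1}[X]$ is not measurable for it either.
\item Any name $\dot d$ for a real is forced to equal $\varphi(\dot\eta)$ for a Borel $\varphi$. For each $n$, enumerate a countable maximal antichain deciding $\dot d(n)$. Let $\varphi(x)(n)$ be the value decided by its first member $q$ with $x\in\lim(q)$, or $0$ if there is none.
\end{enumerate}
\end{remark}

\begin{remark}
The inconsistency can also be reached by the longer route of \cite{GHS}. In the proof of Theorem \ref{old} given there, the $\sigma$-complete $\aleph_1$-saturated ideal lives on $\omega_1$. But $\DC_{\omega_1}$ provides an Ulam matrix on $\omega_1$, and this excludes such an ideal \cite{Ul}. That route uses $\DC_{\omega_1}$ beyond the existence of an $\omega_1$-sequence of reals.
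\end{remark}

Our construction uses both that a Hechler real dominates and that it can be made to hit prescribed sets. We do not know whether domination alone is enough.

\begin{question}
Does Theorem \ref{main} hold for every Suslin ccc forcing notion which adds a dominating real?
\end{question}

\begin{thebibliography}{99}

\bibitem{BD} J. E. Baumgartner and P. Dordal, \emph{Adjoining dominating functions}, J. Symbolic Logic 50 (1985), 94--101.

\bibitem{BL} J. Brendle and B. L\"owe, \emph{Solovay-type characterizations for forcing-algebras}, J. Symbolic Logic 64 (1999), 1307--1323; arXiv:math/9703203.

\bibitem{FH} S.-D. Friedman and D. Hathaway, \emph{Generic coding with help and amalgamation failure}, arXiv:1808.10304.

\bibitem{GS} M. Gitik and S. Shelah, \emph{More on simple forcing notions and forcings with ideals}, Ann. Pure Appl. Logic 59 (1993), 219--238.

\bibitem{GHS} M. Golshani, H. Horowitz and S. Shelah, \emph{On the classification of definable ccc forcing notions}, arXiv:1610.07553.

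\bibitem{HS} H. Horowitz and S. Shelah, \emph{Saccharinity with ccc}, arXiv:1610.02706.

\bibitem{Je} T. Jech, \emph{Set Theory}, third millennium edition, Springer, Berlin, 2003.

\bibitem{Ku} K. Kunen, \emph{Some applications of iterated ultrapowers in set theory}, Ann. Math. Logic 1 (1970), 179--227.

\bibitem{LR} G. {\L}ab\k{e}dzki and M. Repick\'y, \emph{Hechler reals}, J. Symbolic Logic 60 (1995), 444--458.

\bibitem{Sh} S. Shelah, \emph{Can you take Solovay's inaccessible away?}, Israel J. Math. 48 (1984), 1--47.

\bibitem{So} R. M. Solovay, \emph{A model of set-theory in which every set of reals is Lebesgue measurable}, Ann. of Math. (2) 92 (1970), 1--56.

\bibitem{Ul} S. Ulam, \emph{Zur Masstheorie in der allgemeinen Mengenlehre}, Fund. Math. 16 (1930), 140--150.

\end{thebibliography}

\end{document}
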